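\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\bar{\mathfrak{p}}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sK}{\mathsf{K}_3}
\newcommand{\sD}{\mathsf{D}_3}
\newcommand{\sV}{\mathsf{V}_3}
\begin{document}

\title{{\bf A short proof of Morton's theorems on the cubic Fermat equation in ring class fields (and on the periodic points of a 3-adic algebraic function)}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morton used the Dedekind $\eta$-function to solve the cubic Fermat equation in every ring class field of conductor prime to $3$ over an imaginary quadratic field in which $3$ splits. He also identified the coordinates of these solutions with the periodic points of a $3$-adic algebraic function and its inverse. Both theorems are proved here in full, starting from the classical Hauptmoduln of levels $3$ and $9$ and the first main theorem of complex multiplication. The cube root whose existence is the hardest step of the first theorem is given by a rational formula. The second theorem is reduced to a fixed point equation in the upper half-plane.
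\end{abstract}

\section{Introduction.}

Part of a conjecture made by Aigner [1] in 1955 is that $x^3+y^3=z^3$ has a solution with $xyz\neq 0$ in every imaginary quadratic field in which $3$ splits. Morton [12] proved this when the class number is prime to $3$. His proof rests on a study of certain points on the curve
\[ Fer_3: \quad 27X^3+27Y^3=X^3Y^3 \]
with coordinates in ring class fields. The purpose of this note is to give short proofs of his two main theorems about these points. \medskip

Throughout, $-d=d_Kf^2\equiv 1$ (mod $3$) is a negative discriminant, $K=\mathbb{Q}(\sqrt{-d})$ has discriminant $d_K$ and ring of integers $R_K$, and $\sR=\sR_{-d}$ is the order of discriminant $-d$. Its class number is $h(-d)$ and its ring class field is $\Omega_f$. The prime $3$ is unramified in $\Omega_f$, so this field does not contain $\omega=e^{2\pi i/3}$. On the upper half-plane $\mathbb{H}$ we put $\eta(z)=q^{1/24}\prod_{n\ge 1}(1-q^n)$, with $q=e^{2\pi i z}$. \medskip

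Choose an integer $k\equiv 1$ (mod $6$) with $k^2\equiv -d/4$ (mod $9$) if $d$ is even, and $k^2\equiv -d$ (mod $9$) if $d$ is odd. In these two cases set, respectively,
\[ w=k+\frac{\sqrt{-d}}{2}, \qquad w=\frac{k+\sqrt{-d}}{2}. \tag{1.1} \]
Let $\wp_3$ be the prime ideal $(3,w)$ of $R_K$, let $\wp_3'$ be its conjugate, and let $\tau=(\Omega_f/K,\wp_3)$ be the Artin symbol. \bigskip

\noindent {\bf Theorem 1} (Morton). {\it Exactly one of the three numbers $\omega^i\eta(w/9)/\eta(w)$ belongs to $\Omega_f$. If $\gamma$ is this number, then
\[ \alpha=3+\gamma^3, \qquad \beta=\frac{3(\alpha^\tau+6)}{\alpha^\tau-3} \]
are the coordinates of a nontrivial point of $Fer_3(\Omega_f)$. They are algebraic integers, conjugate to each other over $\mathbb{Q}$. Furthermore, $\mathbb{Q}(\alpha)=\mathbb{Q}(\gamma)=\Omega_f$ and $\gamma R_{\Omega_f}=\wp_3'R_{\Omega_f}$.} \bigskip

Morton singles out the existence of $\gamma$ as the difficult assertion. He obtains it from the $9$-torsion of the Deuring normal form, a theorem of Franz on ray class fields, and the splitting of places in the normal closure of a function field. It can also be extracted from the work of Enge and Morain [5, \S 5], who use Shimura's reciprocity law and the multiplier system of $\eta$. We shall see that
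\[ \gamma=\frac{3\,\alpha\,\alpha^{\tau^{-1}}}{\beta\,(\alpha+6)}, \tag{1.2} \]
and that this follows from the Fermat equation itself, applied at two conjugate points. The remaining assertions will need neither the reduction theory of elliptic curves nor a separate treatment of small discriminants. \medskip

For the second theorem, let $p_d(x)$ be the minimal polynomial of $\alpha$ over $\mathbb{Q}$, and let $\sK$ be the maximal unramified algebraic extension of $\mathbb{Q}_3$. Embed each $\Omega_f$ in $\sK$ by completing at a prime over $\wp_3$. Consider the functions
\begin{align*}
T(z)&=\frac{z^2}{3}(z^3-27)^{1/3}+\frac{z}{3}(z^3-27)^{2/3}+\frac{z^3}{3}-6 &&\text{on } \sV=\{z\in\sK: |z|_3\ge 1\},\\
S(z)&=\frac{z+6}{(z^2+3z+9)^{1/3}} &&\text{on } \sD=\{z\in\sK: |z-3|_3\le |3|_3^3\}.
\end{align*}
The cube roots are taken in $\sK$. They exist by Lemma 4.2, and they are unique because $\omega\notin\sK$. \bigskip

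\noindent {\bf Theorem 2} (Morton). {\it Let $-d$ run through all negative discriminants $\equiv 1$ (mod $3$). The periodic points of $T$ in $\sV$ are exactly those roots of the polynomials $p_d(x)$ which are prime to the corresponding ideal $\wp_3$. The periodic points of $S$ in $\sD$ are exactly the other roots of these polynomials and the number $3$.} \bigskip

The proof in [12] counts the roots of iterated resultants, composes explicit isogenies to get a cyclic endomorphism, applies the factorization of the modular polynomial $\Phi_{3^n}(x,x)$, and then excludes five of the six factors of an auxiliary polynomial. Iterated resultants remain the method in recent work such as [2]. Here we lift a periodic orbit to $\mathbb{H}$. Periodicity then becomes a quadratic equation, and its coefficients modulo $9$ show that the orbit consists of roots of some $p_d(x)$. This also determines the complex periodic points (Theorem 4.1). \medskip

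Several of the ideas used below are borrowed. The polynomial $g$ and the involution $\sigma$ of Section 2 are Morton's. The pairs of lattices in that section are Heegner points of level $9$. Propositions 2.2c) and 3.2 are instances of the known rules for such points (see Gross [7]), although we prove them directly. The telescoping product in Proposition 2.2d) is the classical device for factoring quotients of $\Delta$ [10, Ch.\ 12]. The fixed point argument of Theorem 4.1 adapts the classical proof that the roots of $\Phi_m(x,x)$ are singular moduli. Lemma 3.1 is the contraction principle used to compute canonical lifts, as in Kohel [9] and Gustavsen and Ranestad [8]; see Goren and Kassaei [6] for the role of these lifts in the dynamics of Hecke correspondences. I have not seen formula (1.2) elsewhere. \medskip

At the end we recover two of Morton's applications, namely Deuring's class number relation for the prime $3$ and the case of Aigner's conjecture mentioned above. His results on pre-periodic points and his criteria for class numbers divisible by $3$ are not discussed.

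\section{Constructing points of $Fer_3$ from pairs of lattices.}

Apart from the usual transformation formulas for $\eta$ and the ideal theory of quadratic orders, the proofs of Theorems 1 and 2 use the following two classical facts. \medskip

\noindent {\bf (A)} {\it Let $\Gamma^0(9)$ be the group of matrices in $\mathrm{SL}(2,\mathbb{Z})$ whose upper right entry is divisible by $9$, and put
\[ u(z)=\left(\frac{\eta(z/9)}{\eta(z)}\right)^3, \qquad s(z)=\left(\frac{\eta(z/3)}{\eta(z)}\right)^{12}. \]
The group $\Gamma^0(9)$ has four cusps, and $u$ is a Hauptmodul for it: it maps $\Gamma^0(9)\backslash\mathbb{H}$, with the cusps added, isomorphically onto $\mathbb{P}^1(\mathbb{C})$. Also, $j=(s+27)(s+3)^3/s$.} \medskip

This goes back to Klein, Gierster and Fricke. See [11, \S\S 2--3], in whose notation $u(z)=t_9(-1/z)$ and $s(z)=t_3(-1/z)$. \medskip

\noindent {\bf (B)} {\it For every proper fractional ideal $\fa$ of $\sR$, the number $j(\fa)$ is an algebraic integer and $\Omega_f=K(j(\fa))$. There is an isomorphism $\fb\mapsto\rho_\fb$ from the class group of $\sR$ onto $\mathrm{Gal}(\Omega_f/K)$ for which $j(\fa)^{\rho_\fb}=j(\fb^{-1}\fa)$. If $\fb$ is a prime ideal not dividing $f$, then $\rho_\fb$ is the Artin symbol of $\fb R_K$.} \medskip

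This is the first main theorem of complex multiplication; see [3, \S 11] or [10, Ch.\ 10]. \medskip

Define
\[ \ff(z)=3+u(z), \qquad \sigma(y)=3+\frac{27}{y-3}=\frac{3(y+6)}{y-3}, \qquad g(x,y)=(y^2+3y+9)x^3-(y+6)^3. \]
The identity $(y+6)^3-(y-3)^3=27(y^2+3y+9)$ gives
\[ 27g(x,y)=(x^3-27)(y+6)^3-x^3(y-3)^3. \tag{2.1} \]
For $y\neq 3$, multiplication by $27/(y-3)^3$ turns the right side into $(x^3-27)\sigma(y)^3-27x^3$. Hence
\[ g(x,y)=0 \iff (x,\sigma(y))\in Fer_3, \qquad y\neq 3. \tag{2.2} \]
By a {\it cycle} we mean a periodic sequence $(x_i)_{i\in\mathbb{Z}}$ in a field, with $g(x_i,x_{i+1})=0$ for all $i$. \bigskip

\noindent {\bf Lemma 2.1.} {\it a) We have $\ff(z+3)=\omega^{-1}\ff(z)$, \ $\ff(z)^3-27=s(z)$, and $\ff(-9/z)=\sigma(\ff(z))$. \smallskip

b) The values of $\ff$ on $\mathbb{H}$ are all the complex numbers $y$ with $y^3\neq 27$. \smallskip

c) The roots of $g(x,\ff(z))=0$ are the numbers $x=\ff((z+9m)/3)$, for $m=0,1,2$.} \medskip

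\noindent {\it Proof.} a) With $t=e^{2\pi i z/9}$ we have $u=t^{-1}\prod_{9\nmid n}(1-t^n)^3$, so $\ff=t^{-1}+O(t)$. The translation $z\mapsto z+3$ normalizes $\Gamma^0(9)$, since the diagonal entries of a matrix in this group are congruent modulo $3$. Thus $\ff(z+3)$ is a Hauptmodul with the same pole as $\ff(z)$, and is therefore a linear polynomial in $\ff(z)$. The translation replaces $t$ by $\omega t$, so the first formula follows. Consequently
\[ \ff(z)^3-27=u(z)u(z+3)u(z+6)=t^{-3}\prod_{3\nmid m}(1-t^{3m})^{3}(1-t^{3m})^{9}=s(z), \]
where the two factors in the product come from $n=m$ and $n=3m$. Finally, $\eta(-1/z)=\sqrt{-iz}\,\eta(z)$ gives $u(-9/z)=27/u(z)$, which is the third formula. \smallskip

b) Since $s$ is finite and nonzero on $\mathbb{H}$, the function $\ff$ omits the four values $\infty,3,3\omega,3\omega^2$. By (A) it omits only four values. \smallskip

c) The inversion formula for $\eta$ also gives $s(z/3)s(-9/z)=729$. As $Fer_3$ can be written $(X^3-27)(Y^3-27)=729$, part a) shows that $(\ff(z/3),\sigma(\ff(z)))\in Fer_3$. By (2.2), $\ff(z/3)$ is a root of $g(x,\ff(z))$. This is a pure cubic in $x$, with nonzero leading coefficient by b). So its roots are the numbers $\omega^{-m}\ff(z/3)=\ff(z/3+3m)$. $\square$ \bigskip

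From (A) and Lemma 2.1a) we obtain
\[ j(z)=J(\ff(z)), \qquad J(x)=\frac{x^3(x^3-24)^3}{x^3-27}. \tag{2.3} \]

Let $L\supset L'$ be lattices in $\mathbb{C}$ with $L/L'$ cyclic of order $9$. We can write $L=[w_1,w_2]$ and $L'=[w_1,9w_2]$ with $z=w_1/w_2\in\mathbb{H}$. Two such bases differ by an element of $\Gamma^0(9)$, so we may define $\ff(L,L')=\ff(z)$. This number is unchanged when both lattices are multiplied by the same scalar. \medskip

Since $-d\equiv 1$ (mod $3$), we have $3\sR=\fp\fq$, where $\fp$ and its complex conjugate $\fq$ are distinct invertible prime ideals. For a proper fractional ideal $\fa$ of $\sR$ we have $\fa/\fp^r\fa\cong\sR/\fp^r\cong\mathbb{Z}/3^r\mathbb{Z}$. Letting $\fp$ denote either prime over $3$, we put
\[ \alpha_\fp(\fa)=\ff(\fa,\fp^2\fa). \]
This depends only on $\fp$ and the class of $\fa$. \bigskip

\noindent {\bf Proposition 2.2.} {\it a) $J(\alpha_\fp(\fa))=j(\fa)$, and $\alpha_\fp(\fa)$ is an algebraic integer. \smallskip

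b) The sequence $x_i=\alpha_\fp(\fp^{-i}\fa)$ is a cycle. \smallskip

c) $\sigma(\alpha_\fp(\fa))=\alpha_{\fq}(\fp^2\fa)$ and $\overline{\alpha_\fp(\fa)}=\alpha_{\fq}(\bar\fa)$. \smallskip

d) In the ring of all algebraic integers, $\alpha_\fp(\fa)-3$ generates the same ideal as $\fq^3$.} \medskip

\noindent {\it Proof.} Choose a basis with $\fa=[w_1,w_2]$, $\fp^3\fa=[w_1,27w_2]$ and $z=w_1/w_2\in\mathbb{H}$. Since $\fa/\fp^3\fa$ is cyclic, we have $\fp\fa=[w_1,3w_2]$ and $\fp^2\fa=[w_1,9w_2]$. Hence
\[ \alpha_\fp(\fa)=\ff(z), \qquad \alpha_\fp(\fp\fa)=\ff(z/3). \]

a) The formula is (2.3). It makes $\alpha_\fp(\fa)$ a root of the monic polynomial $x^3(x^3-24)^3-j(\fa)(x^3-27)$, whose coefficients are algebraic integers. \smallskip

b) Lemma 2.1c) gives $g(\alpha_\fp(\fp\fa),\alpha_\fp(\fa))=0$ for every $\fa$, and the class of $\fp$ has finite order. \smallskip

c) We have $\fp^2\fa=[-9w_2,w_1]$ and $\fq^2\fp^2\fa=9\fa=[-9w_2,9w_1]$. So $\alpha_{\fq}(\fp^2\fa)=\ff(-9/z)=\sigma(\ff(z))$. The basis $-\bar w_1,\bar w_2$ of $\bar\fa$ gives $\alpha_{\fq}(\bar\fa)=\ff(-\bar z)$, which equals $\overline{\ff(z)}$ because $\ff$ has real Fourier coefficients. \smallskip

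d) Choose $n\ge 1$ with $\fp^n=\lambda\sR$, so that $\lambda\bar\lambda=3^n$, and put $u_i=\alpha_\fp(\fp^i\fa)-3$. By a) and c), both $u_i$ and $27/u_i=\sigma(u_i+3)-3$ are algebraic integers. The lattice function $\Delta([w_1,w_2])=w_2^{-12}\eta(w_1/w_2)^{24}$ is homogeneous of degree $-12$, and $u_i^8=3^{24}\Delta(\fp^{i+2}\fa)/\Delta(\fp^i\fa)$ by the definition of $u$. Therefore
\[ (u_0u_1\cdots u_{n-1})^8=3^{24n}\,\frac{\Delta(\fp^n\fa)\,\Delta(\fp^{n+1}\fa)}{\Delta(\fa)\,\Delta(\fp\fa)}=3^{24n}\lambda^{-24}=\bar\lambda^{24}. \]
Let $v$ be a nonarchimedean valuation of $\overline{\mathbb{Q}}$. If $v$ does not lie over $\fq$, the $n$ numbers $v(u_i)$ are nonnegative and have sum $0$, so all of them vanish. If $v$ lies over $\fq$, they are at most $3v(3)$ and have sum $3nv(3)$, so all of them equal $3v(3)$. Taking $i=0$ proves d). $\square$ \bigskip

The next lemma recognizes the numbers $\alpha_\fp(\fa)$ among the values of $\ff$. It will be used in the proofs of both theorems. \bigskip

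\noindent {\bf Lemma 2.3.} {\it Suppose $z\in\mathbb{H}$ satisfies $Az^2+Bz+C=0$, where $A,B,C$ are integers with $\gcd(A,B,C)=1$, $3\nmid B$ and $9\mid C$. Then $-d=B^2-4AC\equiv 1$ (mod $3$), and $\ff(z)=\alpha_\fp(\fa)$, where $\fa=[z,1]$ and $\fp$ is the unique prime of $\sR_{-d}$ over $3$ which contains $Az$.} \medskip

\noindent {\it Proof.} The congruence is clear, and $\fa$ is a proper fractional ideal of $\sR=[Az,1]$ by [3, Lemma 7.5]. In $\sR/9\sR\cong\mathbb{Z}/9\mathbb{Z}\times\mathbb{Z}/9\mathbb{Z}$ the two components of $Az$ have sum $-B$ and product $AC\equiv 0$. So one of them is a unit and the other is $0$. Thus $Az$ lies in just one prime $\fp$ over $3$, and $\fp^2=9\sR+Az\sR$. It follows that $\fp^2\fa$ is spanned over $\mathbb{Z}$ by $9$, $9z$, $Az$ and $Az^2=-Bz-C$. Since $9\mid C$ and $3\nmid B$, this lattice is $[z,9]$. $\square$

\section{Conjugates of the solution and the cube root.}

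We transfer the Galois action in (B) from $j$ to $\ff$ by showing that a cycle of $3$-adic units is determined by its reduction. \bigskip

\noindent {\bf Lemma 3.1.} {\it Let $|\cdot|$ be a nonarchimedean absolute value on a field, with $|3|<1$, and call $x$ a unit if $|x|=1$. \smallskip

a) If $x,y,x',y'$ are units with $g(x,y)=g(x',y')=0$, then
\[ |y-x^3|<1, \qquad |y-y'|\le\max\left(|x-x'|^3,\ |3|\,|x-x'|\right). \]

b) If $(x_i)$ and $(x_i')$ are cycles of units and $|x_0-x_0'|<1$, then $x_0=x_0'$.} \medskip

\noindent {\it Proof.} On division by $y^2+3y+9$, the equation $g(x,y)=0$ becomes
\[ x^3=y+15+27\phi(y), \qquad \phi(y)=\frac{2y+3}{y^2+3y+9}. \]
The denominators of $\phi(y)$ and $\phi(y')$ are units, so $|\phi(y)|\le 1$ and $|\phi(y)-\phi(y')|\le|y-y'|$. Hence $|y-x^3|<1$ and
\[ |y-y'|=|x^3-x'^3|=|(x-x')^3+3xx'(x-x')|, \]
which proves a). For b), put $\delta_i=|x_i-x_i'|$. If $0<\delta_0<1$, then a) gives $\delta_0>\delta_1\ge\delta_2\ge\cdots$. This is impossible for a periodic sequence. $\square$ \bigskip

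\noindent {\bf Proposition 3.2.} {\it The number $\alpha_\fp(\fa)$ lies in $\Omega_f$, and $\alpha_\fp(\fa)^{\rho_\fb}=\alpha_\fp(\fb^{-1}\fa)$.} \medskip

\noindent {\it Proof.} Let $\rho$ be any element of $\mathrm{Gal}(\overline{\mathbb{Q}}/K)$ which restricts to $\rho_\fb$, and fix an absolute value on $\overline{\mathbb{Q}}$ lying over $\fp$. By Proposition 2.2b), the sequences
\[ x_i=\alpha_\fp(\fp^{-i}\fa)^\rho, \qquad x_i'=\alpha_\fp(\fp^{-i}\fb^{-1}\fa) \]
are cycles. As $\rho$ fixes $K$, Proposition 2.2d) shows that each of $x_i-3$ and $x_i'-3$ generates $\fq^3$. So both cycles consist of units for our absolute value. By (B),
\[ J(x_0)=j(\fa)^\rho=j(\fb^{-1}\fa)=J(x_0'). \]
For a unit $x$, the elements $J(x)$ and $x^9$ have the same residue. The residue field has characteristic $3$, so $x_0$ and $x_0'$ have the same residue, and Lemma 3.1b) gives $x_0=x_0'$. Taking $\fb=\sR$ shows that $\alpha_\fp(\fa)$ is fixed by $\mathrm{Gal}(\overline{\mathbb{Q}}/\Omega_f)$, and both assertions follow. $\square$ \bigskip

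\noindent {\bf Corollary 3.3.} {\it As $\fa$ runs over the ideal classes of $\sR$, the $2h(-d)$ numbers $\alpha_\fp(\fa)$, $\alpha_{\fq}(\fa)$ are distinct and form a complete set of conjugates over $\mathbb{Q}$. Each of them generates $\Omega_f$ over $\mathbb{Q}$.} \medskip

\noindent {\it Proof.} By parts a) and d) of Proposition 2.2, the number $\alpha_\fp(\fa)$ determines both the class of $\fa$ and the prime $\fp$. By Proposition 3.2 the numbers form two orbits under $\mathrm{Gal}(\Omega_f/K)$, and by Proposition 2.2c) complex conjugation interchanges these orbits. Finally, $[\Omega_f:\mathbb{Q}]=2h(-d)$. $\square$ \bigskip

\noindent {\it Proof of Theorem 1.} The number $w$ in (1.1) is a root of $x^2-2kx+(k^2+d/4)$ or of $x^2-kx+(k^2+d)/4$. In either case the polynomial has discriminant $-d$ and satisfies the hypotheses of Lemma 2.3. Therefore
\[ \alpha:=\ff(w)=\alpha_\fp(\sR), \qquad \fp=[w,3], \qquad \fp R_K=\wp_3. \]
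Since $\tau=\rho_\fp$, Proposition 3.2 gives $\alpha^{\tau^i}=\alpha_\fp(\fp^{-i})$. By Proposition 2.2b),
\[ g(\alpha,\alpha^\tau)=0, \qquad g(\alpha^{\tau^{-1}},\alpha)=0. \tag{3.1} \]
Put $\beta=\sigma(\alpha^\tau)$. The first equation and (2.2) show that $(\alpha,\beta)\in Fer_3$, and Proposition 2.2c) shows that $\beta=\alpha_{\fq}(\fp)$. Thus $\alpha$ and $\beta$ are algebraic integers. By Corollary 3.3 they are conjugate over $\mathbb{Q}$, and each generates $\Omega_f$. In particular they are irrational, so the point is nontrivial and none of the denominators below is zero. \medskip

The equation of $Fer_3$ and the second equation in (3.1) say that
\[ \alpha^3-27=\left(\frac{3\alpha}{\beta}\right)^3, \qquad \alpha^2+3\alpha+9=\left(\frac{\alpha+6}{\alpha^{\tau^{-1}}}\right)^3. \]
Dividing one by the other, we find that the element $\gamma$ of $\Omega_f$ defined by (1.2) satisfies
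\[ \gamma^3=\alpha-3=\left(\frac{\eta(w/9)}{\eta(w)}\right)^3. \]
Hence $\gamma=\omega^i\eta(w/9)/\eta(w)$ for some $i$. The other two multiples lie outside $\Omega_f$, because $\omega$ does. We have $\Omega_f=\mathbb{Q}(\alpha)\subseteq\mathbb{Q}(\gamma)\subseteq\Omega_f$. Lastly, Proposition 2.2d) gives $(\gamma R_{\Omega_f})^3=(\wp_3'R_{\Omega_f})^3$, and so $\gamma R_{\Omega_f}=\wp_3'R_{\Omega_f}$. $\square$ \bigskip

By Corollary 3.3, the minimal polynomial of $\alpha$ is
\[ p_d(x)=\prod_{\fa}\big(x-\alpha_\fp(\fa)\big)\big(x-\alpha_{\fq}(\fa)\big), \tag{3.2} \]
the product being taken over the ideal classes of $\sR_{-d}$.

\section{The periodic points.}

We first find all cycles in characteristic $0$. No $3$-adic argument is needed for this step. \bigskip

\noindent {\bf Theorem 4.1.} {\it In an algebraically closed field of characteristic $0$, the elements which occur in cycles are exactly $3$ and the roots of the polynomials $p_d(x)$.} \medskip

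\noindent {\it Proof.} These elements do occur, by $g(3,3)=0$, Proposition 2.2b) and (3.2). Conversely, let $(x_i)$ be a cycle of period $n\ge 1$. Its terms generate a finitely generated field, so we may assume that they are complex numbers. \medskip

If $x_0^3=27$, then (2.1) gives $x_1=3$, then $x_2=3$, and so on. Hence $x_0=x_n=3$. \medskip

Otherwise $x_0=\ff(z)$ for some $z\in\mathbb{H}$, by Lemma 2.1b). Applying Lemma 2.1c) $n$ times, we find an integer $m$ for which
\[ \ff(z)=x_0=x_{-n}=\ff\left(\frac{z+9m}{3^n}\right). \]
By (A) the two arguments are equivalent under $\Gamma^0(9)$. So there are integers $a,b,c,e$ with $ae-9bc=1$ and
\[ z=\frac{a(z+9m)+9b\cdot 3^n}{c(z+9m)+e\cdot 3^n}. \]
Clearing the denominator gives
\[ cz^2+(9mc+3^ne-a)z-9(ma+3^nb)=0. \]
The middle coefficient is prime to $3$, since $a$ is, and the constant term is divisible by $9$. Both properties remain after we divide by the greatest common divisor of the coefficients, as this divisor is prime to $3$. By Lemma 2.3, $x_0=\ff(z)$ is one of the numbers $\alpha_\fp(\fa)$ for some discriminant $-d\equiv 1$ (mod $3$). By (3.2) it is a root of $p_d(x)$. $\square$ \bigskip

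It remains to check that $T$ and $S$ are the branches of $g(x,y)=0$ over $\sK$. \bigskip

\noindent {\bf Lemma 4.2.} {\it a) For $x\in\sV$, the value $T(x)$ is defined, lies in $\sV\cap\mathbb{Q}_3(x)$, and is the only $y\in\sK$ with $g(x,y)=0$. \smallskip

b) For $y\in\sD$, the value $S(y)$ is defined, lies in $\sD$, and is the only $x\in\sK$ with $g(x,y)=0$.} \medskip

\noindent {\it Proof.} a) The binomial series gives an element $r\equiv 1$ (mod $9$) of $\mathbb{Q}_3(x)$ with $r^3=1-27/x^3$. Then $(x^3-27)^{1/3}=rx$ and
\[ T(x)+6=x^3\,\frac{1+r+r^2}{3}=\frac{9}{1-r}. \]
As $(1+r+r^2)/3$ is a unit, $T(x)\in\sV$. By (2.1) and the uniqueness of cube roots in $\sK$, the equation $g(x,y)=0$ is equivalent to $r(y+6)=y-3$. This says that $y+6=9/(1-r)$, or $y=T(x)$. \smallskip

b) We first find a solution $x\in\sD$ of $g(x,y)=0$. If $y=3$, take $x=3$. If $y\ne 3$, take $x=\sigma(T(\sigma(y)))$, which lies in $\sD$ because the involution $\sigma$ interchanges $\sV$ and $\sD-\{3\}$. By a) and (2.2) we have $(\sigma(y),x)\in Fer_3$. Hence $(x,\sigma(y))\in Fer_3$, so that $g(x,y)=0$. Now $y^2+3y+9=((y+6)/x)^3\ne 0$. This shows that $S(y)$ is defined and equals $x$, and that $x$ is the only solution in $\sK$. $\square$ \bigskip

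\noindent {\it Proof of Theorem 2.} Fix $d$ and let $\fp=\wp_3\cap\sR$. By Proposition 2.2d), the roots $\alpha_\fp(\fa)$ in (3.2) are prime to $\wp_3$ and become units of $\sK$. The roots $\alpha_{\fq}(\fa)$ are congruent to $3$ modulo $\wp_3^3$ and become elements of $\sD$. By Proposition 2.2b), each root belongs to a cycle of roots of its own kind. Lemma 4.2 now shows that the roots of the first kind are periodic under $T$, and that those of the second kind are periodic under $S$. Also, $S(3)=3$. \medskip

Conversely, a periodic orbit of $T$ is a cycle, and so is a periodic orbit of $S$ read backwards. By Theorem 4.1 its terms are $3$ or roots of polynomials $p_d(x)$. Since $\sV$ and $\sD$ are disjoint, they are of the kind asserted. $\square$ \bigskip

The following relation, which is a form of one due to Deuring [4], is formula (1.3) of [12]. Let $\mathfrak{D}_n$ be the set of discriminants $-d\equiv 1$ (mod $3$) for which $\tau$ has order $n$. \bigskip

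\noindent {\bf Corollary 4.3.} {\it For $n>1$ we have}
\[ \sum_{-d\in\mathfrak{D}_n}h(-d)=\sum_{m\mid n}\mu(n/m)\,3^m. \]

\noindent {\it Proof.} We have $T(\alpha_\fp(\fa))=\alpha_\fp(\fp^{-1}\fa)$, and the value $J(\alpha_\fp(\fa))=j(\fa)$ determines $d$ and the class of $\fa$. So the left side counts the points of minimal period $n$ under $T$. By Lemma 3.1, reduction modulo $3$ maps the periodic points of $T$ injectively into $\overline{\mathbb{F}}_3^{\times}$ and carries $T$ to the map $x\mapsto x^3$. \medskip

This reduction is also surjective. Indeed, for $a\in\mathbb{F}_{3^m}^\times$, Lemma 3.1a) shows that $T^m$ is a contraction of the residue class of $a$ in the unramified extension of $\mathbb{Q}_3$ of degree $m$. It therefore has a fixed point in that class. Thus the left side equals the number of elements of degree $n$ over $\mathbb{F}_3$, which is the right side. $\square$

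\section{The application to Aigner's conjecture.}

For completeness we deduce [12, Theorem 6.2]. As in that paper, we take the trace of the point in Theorem 1 and use its behavior under complex conjugation. We finish with a descent, a method applied to Heegner points in [7]. Weil reciprocity [13, Exercise 2.11] is used in the following form: if $F$ and $\psi$ are nonzero functions on a smooth projective curve whose divisors have disjoint supports, then $\psi(\mathrm{div}\,F)=F(\mathrm{div}\,\psi)$. \medskip

Let $C$ be the elliptic curve $U^3+V^3=W^3$ with origin $O=(1:-1:0)$. Negation interchanges $U$ and $V$, and the $3$-torsion points are those with $UVW=0$. Take $f=1$ and $G=\mathrm{Gal}(\Omega_1/K)$, and put
\[ P=(3/\alpha:3/\beta:1), \qquad Q=\sum_{\rho\in G}P^\rho\in C(K). \]

\noindent {\bf Theorem 5.1} (Morton). {\it If $d_K\equiv 1$ (mod $3$) and the class number $h$ of $K$ is prime to $3$, then $Q$ has infinite order. In particular, it is a nontrivial solution of the cubic Fermat equation in $K$.} \medskip

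\noindent {\it Proof.} The conjugates of $(\alpha,\beta)$ over $K$ are the pairs $(\alpha_\fp(\fa),\alpha_{\fq}(\fp\fa))$. By Proposition 2.2c), complex conjugation followed by an interchange of the coordinates takes the pair for $\fa$ to the pair for $\fq\bar\fa$. Hence $\bar Q=-Q$. \medskip

Suppose that $Q$ has finite order $m$. The $3$-torsion points of $C(K)$ are rational, since $\omega\notin K$. So none of order $3$ is sent to its negative by conjugation, and therefore $3\nmid m$. \medskip

Choose $F\in K(C)$ with divisor $m\sum_{\rho}\big((P^\rho)-(O)\big)$. The function $\psi=(W-U)/(W-V)$ has divisor $3(P_1)-3(P_2)$, where $P_1=(1:0:1)$ and $P_2=(0:1:1)$, and $\psi(O)=-1$. Weil reciprocity gives
\[ \pm N_{\Omega_1/K}(\psi(P))^m=\left(\frac{F(P_1)}{F(P_2)}\right)^3, \qquad \psi(P)=\frac{(\alpha-3)\beta}{\alpha(\beta-3)}. \]
At every prime of $\Omega_1$ over $\wp_3$, Proposition 2.2d) shows that $\alpha-3$ and $\alpha$ are units, that $\beta-3$ has valuation $3$, and hence that $\beta$ has valuation $1$. So a cube in $K$ has $\wp_3$-adic valuation $-2hm$. This is impossible, since $3\nmid hm$. $\square$

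\section{References}

\noindent [1] A. Aigner, Die kubische Fermatgleichung in quadratischen K\"orpern, J. reine angew. Math. 195 (1955), 3-17. \medskip

\noindent [2] S. J. Akkarapakam and P. Morton, Algebraic functions and class number formulas, arXiv:2511.00583. \medskip

\noindent [3] D. A. Cox, {\it Primes of the Form $x^2+ny^2$}, John Wiley and Sons, 1989. \medskip

\noindent [4] M. Deuring, Die Typen der Multiplikatorenringe elliptischer Funktionenk\"orper, Abh. Math. Sem. Hamburg 14 (1941), 197-272. \medskip

\noindent [5] A. Enge and F. Morain, Generalised Weber functions, Acta Arith. 164 (2014), 309-341; arXiv:0905.3250. \medskip

\noindent [6] E. Z. Goren and P. L. Kassaei, $p$-adic dynamics of Hecke operators on modular curves, arXiv:1711.00269. \medskip

\noindent [7] B. H. Gross, Heegner points on $X_0(N)$, in {\it Modular Forms}, R. A. Rankin, ed., Ellis Horwood, Chichester, 1984, pp. 87-105. \medskip

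\noindent [8] T. S. Gustavsen and K. Ranestad, A simple point counting algorithm for Hessian elliptic curves in characteristic three, Appl. Algebra Engrg. Comm. Comput. 17 (2006), 141-150. \medskip

\noindent [9] D. R. Kohel, The AGM-$X_0(N)$ Heegner point lifting algorithm and elliptic curve point counting, in {\it ASIACRYPT 2003}, Lecture Notes in Computer Science 2894, Springer, 2003, pp. 124-136. \medskip

\noindent [10] S. Lang, {\it Elliptic Functions}, Addison-Wesley, Reading, Mass., 1973. \medskip

\noindent [11] R. S. Maier, On rationally parametrized modular equations, J. Ramanujan Math. Soc. 24 (2009), 1-73; arXiv:math/0611041. \medskip

\noindent [12] P. Morton, Solutions of the cubic Fermat equation in ring class fields of imaginary quadratic fields (as periodic points of a 3-adic algebraic function), Intl. J. Number Theory 12 (2016), 853-902; arXiv:1410.6798. \medskip

\noindent [13] J. H. Silverman, {\it The Arithmetic of Elliptic Curves}, 2nd edition, Graduate Texts in Mathematics 106, Springer, New York, 2009.

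\end{document}
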